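\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OX}{\mathcal O_X}
\newcommand{\OY}{\mathcal O_Y}
\newcommand{\Xb}{\overline X}
\newcommand{\OXb}{\mathcal O_{\overline X}}
\newcommand{\Hom}{\mathcal Hom}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathrm{res}}

\title{A homotopy formula for quantized analytic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Grivaux on quantized analytic cycles: the invariance of the Atiyah--Kashiwara complex under certain changes of retraction, and the triviality of the quantized cycle class for zero loci of transverse sections. We write the Atiyah--Kashiwara complex and its dual inside one exterior algebra with an odd parameter. The first theorem then reduces to the Leibniz rule, and the second to a homotopy whose components are rational numbers.
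\end{abstract}

\maketitle

\section{Introduction}

The starting point of the subject is the computation of Hochschild homology by Hochschild, Kostant and Rosenberg (HKR):

\begin{theorem}[\cite{HKR}]
If $A$ is a smooth commutative algebra over a field $k$ of characteristic zero, then $\mathrm{Tor}_p^{A\otimes_kA}(A,A)\simeq\Omega^p_{A/k}$ for all $p\geq0$.
\end{theorem}

This describes the derived self-intersection of a diagonal. Consider more generally a closed submanifold $X$ of a complex manifold $Y$, with normal bundle $N$ and first infinitesimal neighbourhood $\Xb$. Working with algebraic varieties, Arinkin and C\u{a}ld\u{a}raru \cite{AC} showed that $\OX\otimes^{\mathbb L}_{\OY}\OX$ is isomorphic to $\bigoplus_p\Lambda^pN^*[p]$ exactly when $N$ extends to a vector bundle on $\Xb$.

Such an extension exists if the inclusion of $X$ in $\Xb$ has a holomorphic retraction $\sigma$. The pair $(X,\sigma)$ is then called a \emph{quantized analytic cycle}. Developing a construction of Kashiwara (see \cite[Ch.~5]{KS}), Grivaux \cite{Gr} attached to it the Atiyah--Kashiwara complex $\mathcal P_\sigma$, a dual complex $\mathcal Q_\sigma$, an HKR isomorphism $\Gamma_\sigma$, and a \emph{quantized cycle class}
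\[
q_\sigma(X)\in\bigoplus_p\mathrm H^p(X,\Lambda^pN^*).
\]
His first main result concerns the dependence on $\sigma$.

\begin{theorem}[{\cite[Theorem 1.2]{Gr}}]\label{A}
Let $\sigma,\sigma'\colon\Xb\to X$ be two retractions, and let $\chi\colon\Omega^1_X\to N^*$ be their difference $\sigma'-\sigma$. There is a natural isomorphism $\mathcal P_{\sigma'}\simeq\mathcal P_\sigma$ in each of the following cases:
\begin{enumerate}
\item $N^*$ is endowed with a holomorphic connection;
\item $\chi$ is an isomorphism.
\end{enumerate}
\end{theorem}

Case (2) shows that the two projections of $X\times X$ give the same HKR isomorphism, which answers a question of \cite{AC}. The second main result makes $q_\sigma(X)$ an obstruction class.

\begin{theorem}[{\cite[Theorem 1.3]{Gr}}]\label{B}
Let $(X,\sigma)$ be a quantized analytic cycle of codimension $r$ in $Y$, and let $s$ be a holomorphic section of a rank $r$ holomorphic vector bundle $E$ on $Y$. Suppose that
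\begin{enumerate}
\item $s$ is transverse to the zero section and its zero locus is $X$;
\item the vector bundles $E|_{\Xb}$ and $\sigma^*N$ on $\Xb$ are isomorphic.\footnote{The statement in \cite{Gr} calls these two sheaves $\OX$-modules. The isomorphism used in its proof is $\OXb$-linear, as here.}
\end{enumerate}
Then $q_\sigma(X)=1$.
\end{theorem}

The proof of Theorem \ref{B} in \cite{Gr} compares the two HKR isomorphisms obtained by deriving $\Hom_{\OY}(\OX,\OX)$ in its first and in its second variable. The comparison \cite[Proposition 3.5]{Gr} is a computation in a double complex, with projectors built from shuffle maps, and it is carried out after passing to sheaves of vector spaces. Later, Yu \cite{Yu} computed $q_\sigma(X)$ by homological perturbation whenever $\sigma^*N$ extends to the second neighbourhood. Calaque and Grivaux \cite{CG} recovered his formula through the Duflo element of a Lie algebra object. These results go well beyond Theorem \ref{B} and need considerably more machinery. In the direction of Theorem \ref{A}, Huang \cite{Hu} found, for smooth schemes, the exact obstruction to the equality of two HKR isomorphisms.

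Our proof of Theorem \ref{B} involves no comparison of HKR isomorphisms. By adjunction, the equality $q_\sigma(X)=1$ says that two morphisms with target a twist of $\mathcal Q_\sigma$ agree in the derived category of $Y$. On the Koszul complex of $s$, both factor through the same twist of $\mathcal P_\sigma$. Now $\mathcal P_\sigma$ and $\mathcal Q_\sigma$ have the same terms, shifted by one place, except at the ends. Suitable multiples of the identity maps of these terms form the required homotopy (Lemma \ref{key}).

To our knowledge, this homotopy and its use are new. The other ingredients have the following origins. The map from the Koszul complex to $\mathcal P_\sigma$, and its use in establishing the HKR isomorphisms, come from \cite[\S3.1, \S5.1]{Gr}. The isomorphism we construct for Theorem \ref{A} is the one of \cite[Proposition 3.8]{Gr}. In both places our contribution is to replace the computations by properties of algebra morphisms. For the non-dual HKR isomorphism, the passage to $Y$ by adjunction appears in \cite{Ca} and \cite{AC}.

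No result of \cite{Gr} is used below. Apart from general homological algebra, we need only the Koszul resolution and the fundamental local isomorphism, both recalled in \S\ref{koszul}.

The article is organized as follows. In \S\ref{prelim} we construct the homotopy and fix our conventions on duality. In \S\ref{atiyah} we establish the HKR isomorphisms and prove Theorem \ref{A}. In \S\ref{cycle} we define the cycle class and prove Theorem \ref{B}.

\section{Preliminary constructions}\label{prelim}

Throughout, $j\colon X\to Y$ is a closed embedding of complex manifolds of codimension $r\geq1$, with ideal sheaf $J$. We put
\[
I=J/J^2=N^*,\qquad \OXb=\OY/J^2,\qquad \omega=\det N[-r],\qquad S=\bigoplus_{p=0}^r\Lambda^pI[p].
\]
The complex $S$ has zero differential. We usually omit the functor $j_*$, and we write $\res$ for restriction to $X$.

\subsection{An exterior algebra with an odd parameter}\label{odd}

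Adjoin to the $\OX$-algebra $\Lambda I$ an element $\eps$ such that $\eps^2=0$ and $\eps i=-i\eps$ for $i$ in $I$. Give $I$ the weight $1$ and $\eps$ the weight $-1$. We obtain a graded-commutative algebra $M=\Lambda I\oplus\eps\Lambda I$, with components
\[
M_p=\Lambda^pI\oplus\eps\Lambda^{p+1}I\qquad(-1\leq p\leq r).
\]
In particular $M_r=\det I$ and $M_{-1}=\eps\OX$, and the subalgebra $M_0=\OX\oplus\eps I$ is central. Multiplication by $\eps$ sends $v+\eps u$ to $\eps v$, so it gives an exact sequence of $M_0$-modules
\begin{equation}\label{exact}
0\longrightarrow M_r\xrightarrow{\ \eps\ }M_{r-1}\xrightarrow{\ \eps\ }\cdots\xrightarrow{\ \eps\ }M_0\xrightarrow{\ \eps\ }M_{-1}\longrightarrow0.
\end{equation}

\begin{definition}
We denote by $P$ and $Q$ the following complexes of $M_0$-modules, both placed in degrees $-r,\dots,0$:
\begin{align*}
P&:\quad M_r\longrightarrow\cdots\longrightarrow M_0, & d&=p\,\eps\ \text{ on }M_p,\\
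Q&:\quad M_{r-1}\longrightarrow\cdots\longrightarrow M_{-1}, & d&=(p-r)\,\eps\ \text{ on }M_p.
\end{align*}
\end{definition}

The complex $P$ is a dg-algebra, since $(p+q)\eps xy=(p\eps x)y+(-1)^px(q\eps y)$ for $x$ in $M_p$ and $y$ in $M_q$.

Let $M_0$ act on $\Lambda I$ through its quotient $\OX$. There are three $M_0$-linear morphisms of complexes:
\begin{itemize}
\item[--] $\pi\colon P\to\OX$, given on $M_0$ by $a+\eps i\mapsto a$;
\item[--] $\tau\colon P\to\det I[r]$, given by the identity of $M_r$;
\item[--] $\kappa\colon S\to Q$, given by $u\mapsto\eps u$.
\end{itemize}
We write $\kappa_p\colon\Lambda^pI[p]\to Q$ for the components of $\kappa$. By \eqref{exact}, $\pi$ and $\kappa_r$ are quasi-isomorphisms.

\begin{lemma}[Homotopy formula]\label{key}
The morphisms $\kappa_r\tau$ and $\kappa_0\pi$ from $P$ to $Q$ are homotopic by an $M_0$-linear homotopy.
\end{lemma}

\begin{proof}
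For $0\leq p\leq r-1$ we have $P^{-p}=M_p=Q^{-p-1}$. Let $h\colon P^{-p}\to Q^{-p-1}$ be multiplication by
\[
c_p=\frac{p!\,(r-1-p)!}{r!},
\]
and put $c_{-1}=c_r=0$. On $P^{-p}$ we have
\[
dh+hd=\bigl(p\,c_{p-1}-(r-p)\,c_p\bigr)\,\eps.
\]
The coefficient is $1$ for $p=r$, is $-1$ for $p=0$, and vanishes otherwise. On the other hand, $\kappa_r\tau$ is multiplication by $\eps$ on $M_r$, $\kappa_0\pi$ is multiplication by $\eps$ on $M_0$, and both vanish on the remaining terms. Hence $dh+hd=\kappa_r\tau-\kappa_0\pi$.
\end{proof}

We also record that $Q$ is dual to $P$. Taking the coefficient of $\eps$ in a product gives a perfect $\OX$-bilinear pairing
\[
M_p\times M_{r-1-p}\longrightarrow\det I,\qquad
(v+\eps u,\ v'+\eps u')\longmapsto u\wedge v'+(-1)^p\,v\wedge u',
\]
for which the action of $M_0$ is self-adjoint. For $x$ in $M_{p+1}\subset P$ and $y$ in $M_{r-1-p}\subset Q$, we have $(dx)y=(p+1)\eps xy=(-1)^px(dy)$. So the two differentials are transposed up to signs depending only on the degree. Rescaling each term by a sign, we get an isomorphism of complexes of $M_0$-modules
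\begin{equation}\label{dual}
Q\simeq\Hom_{\OX}(P,\det I[r]).
\end{equation}

\subsection{Koszul complexes and duality}\label{koszul}

Let $(E,s)$ satisfy condition (1) of Theorem \ref{B}. Such pairs always exist locally. The map $s\colon E^*\to J$ identifies $E^*|_X$ with $I$, and hence $E|_X$ with $N$.

The Koszul complex $L$ is the algebra $\Lambda E^*$, with $E^*$ in degree $-1$, endowed with the $\OY$-linear derivation $\delta$ that extends $s$. The augmentation $\pi_L\colon L\to\OX$ is a quasi-isomorphism. Let $\tau_L\colon L\to\det E^*[r]$ be the projection onto the lowest term. We put $W=\det E[-r]$, so that $\OX\otimes_{\OY}W=\omega$. Evaluation identifies $\det E^*[r]\otimes W$ with $\OY$, and $\det I[r]\otimes\omega$ with $\OX$.

Let $j^!\colon D^+(\OY)\to D^+(\OX)$ be the derived functor of $\Hom_{\OY}(\OX,-)$. It is right adjoint to $j_*$, and the counit is evaluation at $1$. The object $j_*j^!\OY$ is represented by $L^\vee=\Hom_{\OY}(L,\OY)$, whose differential in degree $p$ is $f\mapsto(-1)^{p+1}f\circ\delta$.

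The fundamental local isomorphism (\cite[III.7.2]{Ha}, \cite[Ch.~5, \S3]{GH}) is the following statement. The only nonzero cohomology sheaf of $j^!\OY$ is in degree $r$, and it has a global isomorphism with $\det N$ which, wherever a pair $(E,s)$ is given, is induced by
\[
\res\colon(L^\vee)^r=\det E\longrightarrow\det N.
\]
We identify $j^!\OY$ with $\omega$ by $(-1)^r$ times this isomorphism (on the sign, see Remark \ref{sign}). The counit then becomes a morphism $t\colon\omega\to\OY$ in $D^{\mathrm b}(\OY)$.

\begin{lemma}\label{trace}
For any pair $(E,s)$ as above, $t\circ(\pi_L\otimes\id_W)=\tau_L\otimes\id_W$ as morphisms from $L\otimes W$ to $\OY$ in $D^{\mathrm b}(\OY)$.
\end{lemma}

\begin{proof}
This is the usual self-duality of the Koszul complex. Define an isomorphism $\theta\colon L\otimes W\to L^\vee$ by
\[
\theta(x\otimes\xi)(y)=(-1)^p\langle y\wedge x,\xi\rangle\qquad(x\in\Lambda^{r-p}E^*,\ y\in\Lambda^pE^*).
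\]
It commutes with the differentials because $\delta y\wedge x+(-1)^{p+1}y\wedge\delta x=\delta(y\wedge x)=0$ for $y$ in $\Lambda^{p+1}E^*$. In degree $r$ it is $(-1)^r\id$, so its composition with our identification $L^\vee\to\omega$ is $\pi_L\otimes\id_W$. The counit $L^\vee\to\OY$ is the projection onto the term of degree $0$, so its composition with $\theta$ is $\tau_L\otimes\id_W$.
\end{proof}

\section{Atiyah complexes}\label{atiyah}

We regard a retraction $\sigma$ as a morphism of $\mathbb C$-algebras $\OX\to\OXb$ splitting the restriction map. It defines an isomorphism of algebras
\[
\rho_\sigma\colon\OXb\longrightarrow M_0,\qquad\sigma(a)+i\longmapsto a+\eps i.
\]
In this way $M$ becomes an $\OXb$-algebra, and therefore an $\OY$-algebra.

\begin{definition}
The \emph{Atiyah--Kashiwara complexes} $\mathcal P_\sigma$ and $\mathcal Q_\sigma$ are the complexes $P$ and $Q$, with $\OXb$ acting through $\rho_\sigma$.
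\end{definition}

These are the complexes written out in \cite[\S3.1, \S4.1]{Gr}, with the same differentials and the same quasi-isomorphisms $\pi$ and $\kappa_r$. There, $M_p$ appears as $\Lambda^{p+1}_{\OX}\OXb$, and our $v+\eps u$ is the element $1\wedge v+u$.

\subsection{Analytic HKR isomorphisms}

\begin{lemma}\label{gamma}
Under the hypotheses of Theorem \ref{B}, there is an $\OY$-linear quasi-isomorphism $\gamma\colon L\to\mathcal P_\sigma$ whose reduction modulo $\eps$ is $\res\colon\Lambda E^*\to\Lambda I$. In particular,
\[
\pi\gamma=\pi_L\qquad\text{and}\qquad\tau\gamma=\res\circ\tau_L.
\]
\end{lemma}

\begin{proof}
Choose an isomorphism $E^*|_{\Xb}\simeq\sigma^*I$. After composing it with the pull-back by $\sigma$ of an automorphism of $I$, we may assume that it restricts on $X$ to the identification given by $s$. Consider the composition
\[
E^*\longrightarrow E^*|_{\Xb}\simeq\OXb\otimes_{\OX}I\longrightarrow M_1,
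\]
where the last arrow is $b\otimes i\mapsto\rho_\sigma(b)\,i$. Modulo $\eps$, it sends $e$ to the class $[s(e)]$ in $J/J^2$. Since $M$ is graded-commutative, it extends to a morphism of $\OY$-algebras $\gamma\colon L\to\mathcal P_\sigma$, which reduces to $\res$ modulo $\eps$.

Both differentials are $\OY$-linear derivations, and on generators
\[
d\gamma(e)=\eps\,[s(e)]=\gamma(\delta e).
\]
Thus $\gamma$ is a morphism of complexes. It is a quasi-isomorphism because $\pi\gamma=\pi_L$.
\end{proof}

The ideal $J$ acts on $M$ through $\eps I$. For $p\geq0$ we have $\eps I\cdot M_p=\eps\Lambda^{p+1}I$, so reduction modulo $\eps$ identifies $\OX\otimes_{\OY}\mathcal P_\sigma$ with $S$. For $p<r$ the annihilator of $\eps I$ in $M_p$ is $\eps\Lambda^{p+1}I$, so $\kappa$ identifies $S$ with $\Hom_{\OY}(\OX,\mathcal Q_\sigma)$.

\begin{proposition}\label{hkr}
For any quantized analytic cycle $(X,\sigma)$, the natural morphisms
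\[
\OX\otimes^{\mathbb L}_{\OY}\mathcal P_\sigma\longrightarrow\OX\otimes_{\OY}\mathcal P_\sigma=S
\qquad\text{and}\qquad
S=\Hom_{\OY}(\OX,\mathcal Q_\sigma)\longrightarrow j^!\mathcal Q_\sigma
\]
are isomorphisms in $D(\OX)$, the tensor product being derived in its second variable.
\end{proposition}

\begin{proof}
The statement is local. We may therefore assume that $X$ is cut out by $r$ coordinate functions, so that Lemma \ref{gamma} applies with $E$ trivial. Consider the commutative square of tensor products over $\OY$
\[
\begin{CD}
L\otimes L @>{\id\otimes\gamma}>> L\otimes\mathcal P_\sigma\\
@V{\pi_L\otimes\id}VV @VV{\pi_L\otimes\id}V\\
\OX\otimes L @>{\id\otimes\gamma}>> \OX\otimes\mathcal P_\sigma.
\end{CD}
\]
The bottom arrow is an isomorphism by Lemma \ref{gamma}. This proves the first assertion.

The top and left arrows are quasi-isomorphisms since $L$ is bounded and locally free, and so the right arrow is one too. With $\OX$ acting on the factor $\mathcal P_\sigma$, the right arrow is a morphism of bounded complexes of locally free $\OX$-modules of finite rank. It therefore remains a quasi-isomorphism after applying $\Hom_{\OX}(-,\det I[r])$. By \eqref{dual} and the tensor--Hom adjunction, the result is the map
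\[
\Hom_{\OY}(\OX,\mathcal Q_\sigma)\longrightarrow\Hom_{\OY}(L,\mathcal Q_\sigma)
\]
induced by $\pi_L$. This proves the second assertion.
\end{proof}

Combined with $\pi$, the first isomorphism gives the \emph{HKR isomorphism} $\Gamma_\sigma\colon\OX\otimes^{\mathbb L}_{\OY}\OX\to S$. The second assertion is local, so it also holds for $\mathcal Q_\sigma\otimes\omega$, the tensor product being taken over $\OX$. This gives the \emph{dual HKR isomorphism}
\begin{equation}\label{dualhkr}
\widehat\Gamma_\sigma\colon\quad j^!\OX\xrightarrow[\sim]{\ j^!(\kappa_r\otimes\id_\omega)\ }j^!(\mathcal Q_\sigma\otimes\omega)\xleftarrow[\sim]{\qquad}S\otimes\omega.
\end{equation}
Since the counit is evaluation at $1$, the right-hand arrow is the adjoint of the inclusion $\kappa\otimes\id_\omega$.

\subsection{Change of retraction}

Let $\sigma$ and $\sigma'$ be two retractions, so that $\sigma'(a)-\sigma(a)=\chi(da)$ for $a$ in $\OX$. We use the familiar fact that an odd derivation defines an automorphism once an odd parameter has been adjoined.

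\begin{proof}[Proof of Theorem \ref{A}]
In both cases, $a\mapsto\chi(da)$ extends naturally to a $\mathbb C$-linear graded derivation $D$ of $\Lambda I$ of weight $1$. In case (1), take $D=(\chi\wedge\id)\circ\nabla$, where $\nabla$ is the induced connection on $\Lambda I$. In case (2), transport the de Rham differential by $\Lambda\chi$.

Define $\Phi\colon M\to M$ by $\Phi(v+\eps u)=v+\eps(u+Dv)$. This map is bijective, preserves weights and commutes with multiplication by $\eps$. Hence it induces $\mathbb C$-linear automorphisms of the complexes $P$ and $Q$. It is multiplicative by the Leibniz rule:
\[
(v+\eps Dv)(w+\eps Dw)=vw+\eps D(vw)\qquad(v,w\in\Lambda I).
\]
Finally $\Phi\circ\rho_{\sigma'}=\rho_\sigma$, because both sides send $\sigma'(a)+i$ to $a+\eps(i+\chi(da))$. Thus $\Phi$ gives $\OXb$-linear isomorphisms $\mathcal P_{\sigma'}\simeq\mathcal P_\sigma$ and $\mathcal Q_{\sigma'}\simeq\mathcal Q_\sigma$.
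\end{proof}

\begin{corollary}
In both cases of Theorem \ref{A}, $\Gamma_\sigma=\Gamma_{\sigma'}$. In particular, the two projections of $X\times X$ define the same HKR isomorphism for the diagonal.
\end{corollary}

\begin{proof}
The map $\Phi$ is the identity modulo $\eps$, so it commutes with $\pi$ and induces the identity of $S$. For the two projections, $\chi$ sends $da$ to the class of $a(y)-a(x)$. This is the usual isomorphism between $\Omega^1_X$ and the conormal bundle of the diagonal.
\end{proof}

\section{The quantized cycle class}\label{cycle}

\subsection{Construction of the class}

\begin{definition}\label{defq}
Let $(X,\sigma)$ be a quantized analytic cycle. Its \emph{quantized cycle class} is the element $q_\sigma(X)$ of
\[
\mathrm{Hom}_{D^{\mathrm b}(\OX)}(\OX,S)=\bigoplus_{p=0}^r\mathrm H^p(X,\Lambda^pN^*)
\]
such that $q_\sigma(X)\otimes\id_\omega$ is the composition
\[
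\omega\simeq j^!\OY\xrightarrow{\ j^!(\res)\ }j^!\OX\xrightarrow{\ \widehat\Gamma_\sigma\ }S\otimes\omega.
\]
\end{definition}

\begin{remark}\label{sign}
This is \cite[Definition 5.1]{Gr}. There, $S\otimes\omega$ is rewritten as $\bigoplus_p\Lambda^pN[-p]$ by contraction, and the same contraction is undone to read off the class. We have omitted both steps.

The sign in the identification $\omega\simeq j^!\OY$ is a normalization depending only on $r$, and it multiplies the whole class by $\pm1$. In \cite{Gr} it is chosen so as to make the constant term of $q_\sigma(X)$ equal to $+1$, and is written $(-1)^{r(r+1)/2}$. With the conventions spelled out in \S\ref{koszul}, the sign having this effect is $(-1)^r$, as the proof below shows.
\end{remark}

\subsection{Zero loci of transverse sections}

\begin{proof}[Proof of Theorem \ref{B}]
The class $1$ is the inclusion of the summand $\OX$ in $S$. By \eqref{dualhkr} and the adjunction between $j_*$ and $j^!$, the equality $q_\sigma(X)=1$ is therefore equivalent to the equality
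\begin{equation}\label{goal}
(\kappa_r\otimes\id_\omega)\circ\res\circ t=\kappa_0\otimes\id_\omega
\end{equation}
of morphisms from $\omega$ to $\mathcal Q_\sigma\otimes\omega$ in $D^{\mathrm b}(\OY)$.

The isomorphism chosen in the proof of Lemma \ref{gamma} gives an isomorphism $W|_{\Xb}\simeq\sigma^*\omega$ extending the identification $W|_X=\omega$. Hence the functors $-\otimes_{\OY}W$ and $-\otimes_{\OX}\omega$ agree on complexes of $\OXb$-modules, and we may replace $\id_\omega$ by $\id_W$ in \eqref{goal}.

It is enough to check \eqref{goal} after composing with the quasi-isomorphism $\pi_L\otimes\id_W\colon L\otimes W\to\omega$. By Lemmas \ref{trace} and \ref{gamma}, the left-hand side becomes
\[
(\kappa_r\circ\res\circ\tau_L)\otimes\id_W=(\kappa_r\tau\gamma)\otimes\id_W,
\]
and the right-hand side becomes
\[
(\kappa_0\circ\pi_L)\otimes\id_W=(\kappa_0\pi\gamma)\otimes\id_W.
\]
These two morphisms of complexes are $\OY$-linearly homotopic by Lemma \ref{key}.
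\end{proof}

\begin{remark}
The proof uses only two consequences of condition (2) of Theorem \ref{B}: the map $E^*\to I$ lifts to an $\OY$-linear map $E^*\to\mathcal P_\sigma^{-1}$, and the line bundles $\det E|_{\Xb}$ and $\sigma^*\det N$ are isomorphic. The theorem therefore holds with these two conditions in place of (2).
\end{remark}

\end{document}
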